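\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\rH}{\mathrm H}
\newcommand{\rG}{\mathrm G}
\newcommand{\rI}{\mathrm I}
\newcommand{\rT}{\mathrm T}
\newcommand{\rS}{\mathrm S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
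\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfV}{\mathsf V}
\newcommand{\bff}{\mathbf f}
\newcommand{\TF}{\widetilde F}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Harmonic functions and cubic-triple product Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liu proved that the Bloch--Kato Selmer group of the cubic-triple product motive of a modular elliptic curve vanishes, for almost all $p$, when the central $L$-value does not. We give a short proof, which also removes his hypothesis on the reduction of the curve. The ramification of the Hirzebruch--Zagier class is detected by one explicit cohomology class, built from a function on a Bruhat--Tits tree that is harmonic modulo $p^\nu$.
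\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a totally real cubic field $F$, with normal closure $\TF$, and an elliptic curve $E$ over $F$. Let $E_1,E_2,E_3$ be the conjugates of $E$ over $\TF$. For a prime $p$, the group $\rG_\Q$ acts on
\[T=(T_pE_1\otimes T_pE_2\otimes T_pE_3)(-1),\]
permuting the factors. The Weil pairings give $T\simeq\Hom(T,\Z_p(1))$. The space $T\otimes\Q$ is the $p$-adic realization $\sfM(E)_p$ of the \emph{cubic-triple product motive} $\sfM(E)=(\otimes\Ind_F^\Q\mathsf h^1(E))(2)$. Its Selmer group $\rH^1_f(\Q,\sfM(E)_p)$ consists of the classes that are crystalline at $p$ and unramified elsewhere.

Suppose that $E$ is modular, and let $\Pi_E$ be the associated representation of $\GL_2(\mathbb A_F)$. Then $L(s,\sfM(E))$ is the triple product $L$-function of $\Pi_E$ studied in \cite{Gar87,PSR87}, shifted so that its center is $s=0$.

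\begin{assumption}\label{as:main}
The labels are those of \cite[Assumption 1.1]{Liu19}.
\begin{description}
\item[(E2)] If $i\ne j$, then no quadratic twist of $E_j$, including $E_j$ itself, is isogenous to $E_i$ over $\TF$.
\item[(E3)] $E$ has no complex multiplication over $\overline F$.
\end{description}
\end{assumption}

\begin{theorem}\label{th:main}
Suppose that $E$ is modular, that Assumption \ref{as:main} holds, and that $L(0,\sfM(E))\neq0$. Then $\rH^1_f(\Q,\sfM(E)_p)=0$ for all but finitely many primes $p$.
\end{theorem}

This is \cite[Theorem 1.2]{Liu19} without its hypothesis (E1), which asks for semistable reduction above the primes with local root number $-1$. No result of \cite{Liu19} is used below.

\begin{remark}
The global strategy is that of Bertolini--Darmon \cite{BD05} and Liu \cite{Liu16,Liu19}. A Shimura curve in a quaternionic threefold, both with bad reduction at an auxiliary prime $\ell$, gives a class in $\rH^1(\Q,T/p^\nu)$. The difficulty is to show that this class is ramified at $\ell$.

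In \cite{Liu19} this is done by computing the whole singular quotient of the local Galois cohomology. The computation uses a semistable resolution, its weight spectral sequence and the compatibility of that sequence with the Abel--Jacobi map. It also uses Tate classes on Shimura surfaces, multiplicity one, and a $19\times19$ block matrix of intersection numbers that is reduced by computer. We know of no other proof. Later work on related motives also goes through the weight spectral sequence \cite{Wan20,LTXZZ,Swe25,CZ26}.

We use none of these tools. The special fiber of the singular integral model carries six Cartier divisors $D_i$. Each $D_i$ retracts onto a surface, and from a quaternionic eigenform $\phi$ we form a class $u_i\in\rH^2(D_i)$ by pulling back a weighted sum of curves. The level raising congruence says that $\phi$ is harmonic modulo $p^\nu$. This makes $\sum_iu_i\cup[D_i]$ vanish modulo $p^\nu$, by a cancellation in pairs. It is therefore the boundary of a class $\xi$ on the generic fiber, and the integral of $\xi$ over the Shimura curve is a unit times the period of $\phi$.

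We do not recover the level raising isomorphism \cite[Theorem 3.5]{Liu19}, which is finer than Theorem \ref{th:main} requires. The reciprocity law of \cite{Liu19} is used for the rank one case in \cite{LT20}.
\end{remark}

\begin{remark}
Several other ideas are borrowed. The strata are those of Zink \cite{Zin82}, and the retractions are an instance of the isogeny trick of \cite{Zin82,Hel12,TX16a} and \cite[Appendix B]{Liu19}. For curves, the link between harmonic functions and ramification is the classical description of the component group of a Jacobian; see Edixhoven's appendix to \cite{BD97}. Sweeting \cite{Swe25} observed, using an idea of Scholze \cite{Sch18}, that a single Hecke equivariant functional on the cohomology of inertia suffices. She obtains her functional from the weight spectral sequence and a bound for an adjoint Selmer group. What is new here is the direct construction of the functional in \S\ref{ss:3}.
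\end{remark}

\subsection{Outline of the article}

In \S\ref{ss:2}, we recall the integral models, describe two families of components of the special fiber, and define the retractions. In \S\ref{ss:3}, we construct $\xi$ and prove the reciprocity law, Theorem \ref{th:reciprocity}. In \S\ref{ss:4}, we deduce Theorem \ref{th:main} from global duality. Results quoted from the literature are stated where they are first needed.

\subsection{Notation and conventions}

\begin{itemize}
\item For a $\Q$-algebra $A$, put $\widehat A=A\otimes\widehat\Z$. A superscript $\ell$ means that the component at $\ell$ is omitted.
\item $\rG_L$ is the absolute Galois group of a field $L$, and $\rI_v$ is an inertia group at a prime $v$.
\item Given a prime $\ell$, we let $K$ be the maximal unramified extension of $\Q_\ell$, with integers $O_K$ and residue field $k$. We let $\varphi\in\Gal(K/\Q_{\ell^6})$ be the arithmetic Frobenius.
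\item Cohomology is \'etale. We identify the cohomology of a scheme of characteristic $\ell$ with that of its perfection.
\item The cyclotomic character has Hodge--Tate weight $1$.
\end{itemize}

\section{Hilbert threefolds with bad reduction}\label{ss:2}

In this chapter, $B$ is a definite quaternion algebra over $\Q$ with a maximal order $O_B$, and $B_F=B\otimes F$.

\subsection{Integral models}\label{ss:models}

\begin{definition}
An open compact subgroup $U\subset\widehat B_F^\times$ is \emph{small} if $U$ and its image in $\widehat B_F^\times/\widehat F^\times$ are neat, and $F^\times\cap\Nrd U=(F^\times\cap U)^2$.
\end{definition}

Every open compact subgroup contains a small one. Indeed, take $U_0$ satisfying the neatness conditions and put $C=F^\times\cap U_0$. By Chevalley's theorem that subgroups of finite index in $O_F^\times$ are congruence subgroups \cite{Che51}, some open $U_1\subset U_0$ has $F^\times\cap\Nrd U_1\subset C^2$. Then $CU_1$ is small.

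Fix a small $U$. Fix a finite set of primes $\Box$, containing $2$ and the primes ramified in $F$ or $B$, such that $U=U_\Box\times\prod_{v\notin\Box}(O_B\otimes O_F\otimes\Z_v)^\times$. Put $U^\flat=U\cap\widehat B^\times$ and
\[\cS=B_F^\times\backslash\widehat B_F^\times/U,\qquad
\cS^\flat=B^\times\backslash\widehat B^\times/U^\flat,\qquad
\Cl_U=F^\times\backslash\widehat F^\times/(U\cap\widehat F^\times).\]
Let $\vartheta\colon\cS^\flat\to\cS$ be the natural map. By neatness, $B_F^\times\cap gUg^{-1}$ is central and $B^\times\cap gU^\flat g^{-1}$ is trivial, for $g$ in $\widehat B_F^\times$ and in $\widehat B^\times$ respectively.

Let $\ell\notin\Box$ be inert in $F$, and put $\fl=\ell O_F$. Let $B'$ be the indefinite quaternion algebra whose invariants differ from those of $B$ exactly at $\ell$ and $\infty$. Choose a maximal order $O_{B'}$, and identify it with $O_B$ at all primes other than $\ell$. Choose $t\in O_{B'}$ with $t^2=-\operatorname{disc}B'$, and let $*$ be the positive involution $b\mapsto t^{-1}\bar bt$. We can write
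\[O_{B'}\otimes\Z_\ell=\Z_{\ell^2}[\varpi],\qquad O_{B'}\otimes O_F\otimes\Z_\ell=\Z_{\ell^6}[\varpi],\]
where $\varpi^2=\ell$, conjugation by $\varpi$ induces the involution of $\Z_{\ell^6}$, and $*$ is trivial on $\Z_{\ell^6}$.

We recall the standard model of the Shimura variety; see \cite{Zin82} and \cite[Chapter 6]{RZ96}, and \cite[\S2]{TX16b} for the treatment of units. Let $\widetilde\cX$ classify, over $\Z_{(\ell)}$ and up to prime-to-$\ell$ isogeny, abelian schemes $A$ of dimension $6$ with the following structures:
\begin{itemize}
\item an action of $O_{B'}\otimes O_F$, whose characteristic polynomial on $\Lie A$ is the norm from $F$ to $\Q$ of the reduced characteristic polynomial;
\item a prime-to-$\ell$ polarization inducing $*$;
\item a $U^\ell$-level structure, not required to respect the polarization.
\end{itemize}
Over $O_K$, the Weil pairing defines a locally constant invariant in $(\widehat F^\ell)^\times/\Nrd U^\ell$, whose fibers are projective moduli schemes of PEL type. Totally positive elements of $O_{F,(\ell)}^\times$ rescale the polarization, and the subgroup $(F^\times\cap U)^2$ acts trivially. As $U$ is small, the quotient group permutes the values of the invariant freely, with finitely many orbits.

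The quotient $\cX$ of $\widetilde\cX$ is thus projective over $\Z_{(\ell)}$. Its generic fiber is the Shimura threefold of $(B'\otimes F)^\times$, with level $U^\ell$ away from $\ell$ and maximal level at $\ell$. We identify $\cX_{O_K}$ with a finite union of the above fibers, so that it carries a universal abelian scheme. The prime-to-$\ell$ Hecke correspondences on $\cX$ are finite \'etale, and the center acts through $\Cl_U$.

The same construction for $B'$ and $U^\flat$ gives a curve $\cZ$. The functor $A\mapsto A\otimes O_F$ gives a morphism $\theta\colon\cZ\to\cX$. Over $\Z_{(v)}$, for $v\notin\Box\cup\{\ell\}$, the same moduli problems give smooth projective models.

\subsection{Strata}

Index the embeddings of $\Z_{\ell^6}$ in $O_K$ by $\Z/6$, so that Frobenius adds $1$. On $\cX_{O_K}$ we have $\Lie A=\bigoplus_{i\in\Z/6}L_i$ with line bundles $L_i$, and $\varpi$ induces maps
\[x_i\colon L_i\to L_{i+3},\qquad x_{i+3}x_i=\ell.\]
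Put $c_i=c_1(L_i)$ and $D_i=\{x_i=0\}$. There are analogous objects on $\cZ_{O_K}$, indexed by $\Z/2$, and $\theta$ pulls $(L_i,x_i)$ back to $(L_{i\bmod2},x_{i\bmod2})$.

\begin{proposition}[{\cite[Satz 3.10]{Zin82}}]\label{pr:zink}
The completed local ring of $\cX_{O_K}$ at a point of $\cX(k)$ is a completed tensor product over $W(k)$ of three rings, one for each pair $\{i,i+3\}$. This ring is $W(k)[[x_i,x_{i+3}]]/(x_ix_{i+3}-\ell)$ if both sections vanish at the point, and a power series ring in one variable otherwise. The same holds for $\cZ$, with one pair.
\end{proposition}

This comes from Grothendieck--Messing theory: the deformation problem splits into three copies of the one for Drinfeld's curve \cite{BC91}.

Thus $D_i$ is a Cartier divisor and $D_i+D_{i+3}=\cX_k$. Following \cite{Liu19}, call $S\subset\Z/6$ \emph{ample} if it meets each pair $\{i,i+3\}$. For such $S$, the \emph{stratum} $X^S=\bigcap_{i\in S}D_i$ is smooth and projective of dimension $6-|S|$, and the $x_j$ with $j\notin S$ cut out smooth transverse divisors on it. Put
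\[X^+=X^{\{0,2,4\}},\qquad X^-=X^{\{1,3,5\}},\qquad\Sigma_i=X^{\{i,i+1,i+2,i+3\}}.\]
A two-dimensional stratum either is some $\Sigma_i$ or lies in $X^+$ or $X^-$. A one-dimensional stratum lies in exactly one of $X^+$ and $X^-$. On the curve, let $Z^+$ and $Z^-$ be the divisors $x_0=0$ and $x_1=0$.

Over a perfect ring $R$ of characteristic $\ell$, the $\ell$-divisible groups are classified by Dieudonn\'e modules that are finite projective over $W(R)$. This is a theorem of Gabber; see \cite[Theorem D]{Lau13}. Let $R$ be a perfect $\F_{\ell^6}$-algebra, and let $M=\bigoplus_jM_j$ be the covariant Dieudonn\'e module of a point of $\widetilde\cX(R)$, with Verschiebung $\sfV$. Write $P\lessdot Q$ if $\ell Q\subset P\subset Q$ and $Q/P$ is an invertible $R$-module. This is equivalent to $\ell Q\lessdot P$. Each $M_j$ has rank $2$, the polarization gives a perfect alternating form on it, and
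\begin{equation}\label{eq:lattice}
\sfV M_{j+1}\lessdot M_j,\qquad\varpi M_{j+3}\lessdot M_j,\qquad L_j=M_j/\sfV M_{j+1}.
\end{equation}
Put $\tau=\varpi^{-1}\sfV$. It is an automorphism of $M[1/\ell]$ that raises the index by $2$ and is semilinear for the inverse of Frobenius. We have $\sfV^2=\ell\tau^2$, and
\begin{equation}\label{eq:critical}
x_j=0\iff\varpi M_j=\sfV M_{j+4}\iff M_j=\tau M_{j-2}.
\end{equation}
By \eqref{eq:lattice}, the lattices $\tau M_{j-2}$ and $M_j$ always have the same determinant. Applying $\tau$ or $\sfV$ to a line bundle with a section replaces it by its $\ell$-th root. So it divides the Chern class, with support in the zero locus, by $\ell$.

\begin{lem}\label{le:sparse}
There are Hecke equivariant maps $\pr^\pm\colon X^\pm\to\cS$ and $Z^\pm\to\cS^\flat$ with the following properties.
\begin{enumerate}
\item If $X^S\subset X^\pm$ is a stratum of dimension $d\geq1$, then each fiber of $X^S\to\cS$ has the same perfection as $(\mathbb P^1)^d$. The action of $\varphi$ on the set of fibers is that of an element of $\Cl_U$.
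\item If $d=1$, the fiber over $g$ meets $X^\mp$ in $\ell^3+1$ points $y$. For every $\Cl_U$-invariant function $\psi$ on $\cS$, we have $\sum_y\psi(\pr^\mp y)=(\rT_\fl\psi)(g)$.
\item The morphism $\theta$ maps $Z^\pm$ to $X^\pm$ and lifts $\vartheta$. Each fiber of $Z^\pm\to\cS^\flat$ is a connected curve, on which $\theta^*(c_j+c_{j+1})$ has degree $1-\ell$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
At a $k$-point of $X^\pm$ or $Z^\pm$, the operator $\tau$ preserves a lattice in the even part of the isocrystal. So the abelian variety is supersingular. Choose $A_0\in\cZ(k)$. The commutant of $B'$ in $\End^0(A_0)$ is $B$, and that of $B'\otimes F$ in $\End^0(A_0\otimes O_F)$ is $B_F$. By Skolem--Noether, every supersingular point of $\cX$ is equivariantly isogenous to $A_0\otimes O_F$.

Let $\mathcal M$ be the set of graded lattices satisfying \eqref{eq:lattice} in the isocrystal $N$ of $A_0\otimes O_F$. The polarizations inducing $*$ are the totally positive multiples of a fixed one. By \eqref{eq:lattice}, a multiple of that one by a power of $\ell$ is perfect on any given $M\in\mathcal M$. Hence the set of supersingular points of $\cX(k)$ is
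\[B_F^\times\backslash\bigl(\mathcal M\times(\widehat B_F^\ell)^\times/U^\ell\bigr),\]
and similarly for $\cZ$, compatibly with $\theta$.

The $\tau$-invariants in $N_0\oplus N_2\oplus N_4$ form a plane $Y$ over $F_\fl$, and $B_F\otimes\Q_\ell=\End(Y)$. By \eqref{eq:critical}, a point lies in $X^+$ if and only if $M_0\oplus M_2\oplus M_4$ is spanned by an $O_{F_\fl}$-lattice in $Y$. It lies in $X^-$ if and only if this holds for $\varpi(M_1\oplus M_3\oplus M_5)$. Lattices in $Y$ are parametrized by $(B_F\otimes\Q_\ell)^\times/U_\ell$. This defines $\pr^\pm$ on points, and likewise for $Z^\pm$.

We treat the sign $+$; the other is symmetric. Fix a $\tau$-stable even part. The odd part is determined by the three lines
\[z_j=\sfV M_{j+1}/\ell M_j\subset M_j/\ell M_j,\qquad j=0,2,4.\]
Any three lines give a solution of \eqref{eq:lattice}, over any perfect $k$-algebra. So we get a morphism to $X^+$ from a disjoint union, indexed by $\cS$, of perfections of $(\mathbb P^1)^3$. It is bijective on $k$-points, since the stabilizers in $B_F^\times$ consist of central units. By properness it is a universal homeomorphism, hence an isomorphism of perfections.

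By \eqref{eq:critical}, $x_{j+1}=0$ if and only if $z_j=\tau z_{j-2}$. One such equation cuts out $(\mathbb P^1)^2$, and two cut out $\mathbb P^1$. All three cut out the $\ell^3+1$ sublattices of index $\ell^3$ of the given lattice in $Y$. The $\ell^6$-Frobenius replaces $M$ by $\sfV^{-6}M=\ell^{-3}\tau^{-6}M$, so it acts on $\cS$ by a central element. This proves (1) and (2).

In the same way, a fiber of $Z^+\to\cS^\flat$ is a projective line up to perfection. On it $\sfV L_1=\sfV M_1/\ell M_0$, and $M_0/\ell M_0$ is constant. So $\deg L_1=-\ell\deg L_0$. The section $x_1$ of $L_0\otimes L_1^{-1}$ has $\ell+1$ zeros, which are simple by Proposition \ref{pr:zink}. Hence $\deg L_0=1$, and (3) follows.
\end{proof}

\subsection{Retractions}

At a point of $\Sigma_i$ with values in a perfect ring, put $P=M_{i-2}$ and $Q=M_{i-1}$. By \eqref{eq:critical},
\begin{equation}\label{eq:PQ}
(M_{i-2},M_{i-1},\dots,M_{i+3})=(P,\,Q,\,\tau P,\,\tau Q,\,\tau^2P,\,\tau^2Q).
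\end{equation}

\begin{lem}\label{le:retraction}
Keeping $P=M_{i-2}$ and $Q=M_{i-1}$, and redefining the other lattices by \eqref{eq:PQ}, gives a retraction $r_i\colon D_i\to\Sigma_i$ of perfections, defined over $\F_{\ell^6}$. It has the following properties.
\begin{enumerate}
\item $r_i^*c_j=c_j$ for $j=i-2,i-1$.
\item $r_i$ maps $D_i\cap X^\pm$ into $X^\pm$ and commutes with $\pr^\pm$.
\item Let $\bff\colon\Sigma_i\to\Sigma_{i+1}$ be the restriction of $r_{i+1}$. Then $\bff(P,Q)=(Q,\tau P)$, and $r_{i+3}=\bff^3$ on $\Sigma_i$. The composite of $\bff^{12}$ with the $\ell^6$-Frobenius endomorphism of $\Sigma_i$ is the action of an element of $\Cl_U$.
\end{enumerate}
\end{lem}

\begin{proof}
On $D_i$ we have $M_i=\tau P$, so $\sfV Q\lessdot P$ and $\sfV\tau P\lessdot Q$. Applying powers of $\tau$ gives five of the six conditions on $\sfV$ in \eqref{eq:lattice} for the new lattice. The sixth is $\sfV P\lessdot\tau^2Q$. It is equivalent to $\ell P\lessdot\sfV Q$, because $\sfV^2=\ell\tau^2$. Since $\varpi\tau=\sfV$, we also have
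\[\varpi\tau Q\lessdot P,\qquad\varpi\tau^2P\lessdot Q,\qquad\varpi\tau^2Q\lessdot\tau P,\]
and the other three conditions on $\varpi$ follow from $\varpi^2=\ell$.

The new lattice is therefore the Dieudonn\'e module of an abelian scheme related to the old one by an $\ell$-power quasi-isogeny. Transport the action, the polarization and the level structure along it. The polarization remains prime to $\ell$, since no determinant has changed. This construction commutes with rescaling the polarization, so it defines $r_i$.

The lattices $M_{i-2},M_{i-1},M_i$ are unchanged, which gives (1). A $\tau$-stable even or odd part is unchanged, which gives (2). The first two claims in (3) follow from \eqref{eq:PQ}. Finally, $\bff^{12}$ replaces $M$ by $\tau^6M=\ell^{-3}\sfV^6M$, and Frobenius replaces $M$ by $\sfV^{-6}M$.
\end{proof}

The strata, the maps $\pr^\pm$ and the retractions are defined at all small levels and commute with the action of $(\widehat B_F^\ell)^\times$. They form Cartesian squares with both projections of each prime-to-$\ell$ Hecke correspondence. Hence restriction to strata, Gysin maps between strata, $r_i^*$, and cup product with the class of $D_i$ all commute with Hecke operators. They also commute with $\varphi$.

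\section{A reciprocity law for Hirzebruch--Zagier cycles}\label{ss:3}

In this chapter, we fix a function $\phi\colon\cS\to\Z$ in the Jacquet--Langlands transfer of $\Pi_E$ to $B_F^\times$, and put
\[\cJ(\phi)=\sum_{g\in\cS^\flat}\phi(\vartheta(g)).\]
Thus $\phi$ is $\Cl_U$-invariant, and $\rT_\fq\phi=a_\fq\phi$ for primes $\fq$ not above $\Box$, where $a_\fq$ is the trace of Frobenius of $E$.

\subsection{Level raising primes}

We fix an integer $\nu\geq1$, put $\Lambda=\Z/p^\nu$, and assume the following about $p$.
\begin{description}
\item[(P1)] $p>13$, $p\notin\Box$, and $p\nmid|\Cl_U|$.
\item[(P2)] The image of $\rG_{\TF}$ in $\prod_j\GL(T_pE_j)$ is the group of all triples with equal determinants.
\end{description}
By (P2), $T/pT$ is absolutely irreducible, and the image of $\rG_F$ on $E[p]$ is not solvable.

\begin{definition}
A prime $\ell\notin\Box\cup\{p\}$ is a \emph{level raising prime} modulo $p^\nu$ if it is inert in $F$, $p\nmid\ell^{12}-1$, and $a_\fl\equiv\ell^3+1\pmod{p^\nu}$.
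\end{definition}

Fix such an $\ell$. Let $\T$ be the Hecke algebra over $\Z$ generated by $\rT_\fq$ and $\rS_\fq^{\pm1}$, for $\fq$ not above $\Box\cup\{p,\ell\}$. Define the ideals
\[\fa=(p^\nu,\ \rT_\fq-a_\fq,\ \rS_\fq-1)\subset\T,\qquad\fm=(\fa,p)\subset\T,\qquad\fn=(\fm,\varphi-1)\subset\T[\varphi].\]
Each element of $\Cl_U$ acts as some $\rS_\fq$. On modules that are finitely generated over $\Z_p$, localization at $\fm$ or $\fn$ is the projection to a direct summand.

The \emph{Hirzebruch--Zagier cycle} is $\Theta=\theta_*[\cZ_\Q]$, of codimension $2$ on $\cX_\Q$. Cup product, trace and valuation give a pairing
\[\langle\ ,\ \rangle\colon\rH^3(\cX_K,\Lambda(2))\times\rH^4(\cX_K,\Z_p(2))\to\rH^1(K,\Lambda(1))=K^\times\otimes\Lambda\simeq\Lambda.\]

\begin{theorem}\label{th:reciprocity}
There is a class $\xi\in\rH^3(\cX_K,\Lambda(2))$, annihilated by $\fa$, such that
\[\langle\xi,\Theta\rangle=\pm6(\ell-1)\cJ(\phi).\]
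\end{theorem}

The proof occupies the rest of this chapter.

\subsection{Cohomology of the generic fiber}

We quote three results.
\begin{itemize}
\item Since the image of $\rG_F$ on $E[p]$ is not solvable, $\rH^j(\cX_{\overline\Q},\F_p)_\fm=0$ for $j\neq3$ \cite[Theorem 7.5.2]{CT23}. So the same holds with $\Z_p$-coefficients, and
\[H:=\rH^3(\cX_{\overline\Q},\Z_p(2))_\fm\]
is a free $\Z_p$-module.

\item We have $H\otimes\overline\Q_p=\bigoplus_\pi\pi^{U'}\otimes H_\pi$, where $U'$ is the level of $\cX$ and $\pi$ runs over finite parts of cuspidal representations of $(B'\otimes F)^\times$ of parallel weight $2$. Their central characters are trivial, by (P1). Let $\rho_\pi$ be the associated representation of $\rG_F$, with cyclotomic determinant. Then the semisimplification of $H_\pi$ is $(\otimes\Ind_F^\Q\rho_\pi)(-1)$. This is due to Langlands \cite{Lan79}; see also \cite[Theorem 11.6]{Rei97} and \cite[\S3]{Bla06}. Its reduction is $T/pT$, so $H_\pi$ is irreducible.

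\item Each $\pi_\fl$ transfers to an unramified twist of the Steinberg representation. By local-global compatibility \cite{Car86}, the restriction of $\rho_\pi$ to $\rG_{\Q_{\ell^6}}$ is a ramified extension of $\overline\Q_p$ by $\overline\Q_p(1)$.
\end{itemize}
As $\rG_K=\rI_\ell$ has $p$-cohomological dimension $1$, we get
\begin{equation}\label{eq:HS}
\rH^3(\cX_K,\Z_p(2))_\fm=H^{\rI_\ell},\qquad\rH^4(\cX_K,\Z_p(2))_\fm=\rH^1(\rI_\ell,H).
\end{equation}

\begin{lem}\label{le:generic}
We have $\rH^3(\cX_K,\Z_p(2))_\fn=0$.
\end{lem}

\begin{proof}
Over $\Q_{\ell^6}$, the representation $H_\pi(1)$ is a tensor product of three ramified extensions as above. The monodromy operator has Jordan blocks of sizes $4,2,2$, so $H_\pi^{\rI_\ell}=\overline\Q_p(2)\oplus\overline\Q_p(1)^{\oplus2}$. Thus the eigenvalues of $\varphi$ on the free module $H^{\rI_\ell}$ are $\ell^{12}$ and $\ell^6$. Neither is $1$ modulo $p$.
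\end{proof}

\begin{lem}\label{le:typic}
There is a finite $\Lambda$-module $\mathcal N$, with trivial Galois action, such that $H/\fa H\simeq T\otimes\mathcal N$.
\end{lem}

\begin{proof}
We may assume $H\ne0$. The image $\mathbf T$ of $\T\otimes\Z_p$ in $\End(H)$ is a reduced local ring. By \cite[Th\'eor\`emes 1 and 2]{Car94}, a residually absolutely irreducible representation over a complete local ring with finite residue field is determined by its trace and defined over the ring of traces. So the $\rho_\pi$ come from one representation $\rho\colon\rG_F\to\GL_2(\mathbf T)$, and $\rho\bmod\fa$ is isomorphic to $T_pE\otimes\mathbf T/\fa$.

Put $R=(\otimes\Ind_F^\Q\rho)(-1)$. By Burnside's theorem and Nakayama's lemma, $\mathbf T[\rG_\Q]\to\End_{\mathbf T}(R)$ is surjective. Its kernel kills each $H_\pi$, hence kills $H$. So $H$ is a module over this matrix algebra, and $H\simeq R\otimes_{\mathbf T}\mathcal N'$ for a $\mathbf T$-module $\mathcal N'$. Take $\mathcal N=\mathcal N'/\fa\mathcal N'$.
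\end{proof}

\subsection{Cohomology of the special fiber}

\begin{lem}\label{le:special}
Restriction to strata identifies $\rH^4(\cX_k,\Z_p(2))_\fn$ with the kernel of the Mayer--Vietoris map
\[\bigoplus_{|S|=3}\rH^4(X^S,\Z_p(2))_\fn\to\bigoplus_{|S|=4}\rH^4(X^S,\Z_p(2))_\fn.\]
\end{lem}

\begin{proof}
Tensor together the Mayer--Vietoris resolutions of the three closed covers $\cX_k=D_i\cup D_{i+3}$. This gives a spectral sequence
\[\mathrm E_1^{a,b}=\bigoplus_{|S|=a+3}\rH^b(X^S,\Z_p(2))\Rightarrow\rH^{a+b}(\cX_k,\Z_p(2)),\]
with $S$ ample, whose terms vanish for $b>6-2a$. In particular $\mathrm E_2^{0,4}=\mathrm E_\infty^{0,4}$. It suffices to show that $\mathrm E_1^{2,2}$ and $\mathrm E_2^{1,3}$ vanish after localization at $\fn$.

By Lemma \ref{le:sparse} (1), $\varphi$ acts on $\mathrm E_1^{2,2}$ as $\ell^6$ times an element of $\Cl_U$. As $\ell^6\not\equiv1\pmod p$, this term vanishes after localization.

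The two-dimensional strata in $X^\pm$ have no $\rH^3$, so $\mathrm E_2^{1,3}$ is a quotient of $\bigoplus_i\rH^3(\Sigma_i,\Z_p(2))$. Take $y\in\rH^3(\Sigma_i,\Z_p(2))$. The stratum $X^{\{i,i+1,i+2\}}$ contains $\Sigma_i$ and $\Sigma_{i-1}$, and no other $\Sigma_j$. The differential of the class $r_i^*y$ on it is $\pm y\pm\bff^*y$. So $y=\pm\bff^*y$ in $\mathrm E_2^{1,3}$, with a sign depending only on $i$. Going twice around $\Z/6$ gives $y=(\bff^{12})^*y$. By Lemma \ref{le:retraction} (3), and in view of the Tate twist, $\varphi$ acts on $\mathrm E_2^{1,3}$ as $\ell^{12}$ times an element of $\Cl_U$. So this term also vanishes after localization.
\end{proof}

\subsection{A vertical class}

Call a cohomology class with $\Z_p$-coefficients an \emph{eigenclass} if it is fixed by $\varphi$ and killed by all $\rT_\fq-a_\fq$ and $\rS_\fq-1$ in $\T$. Write $y\equiv y'$ if $y-y'$ is $p^\nu$ times an eigenclass. The operations listed at the end of \S\ref{ss:2} preserve eigenclasses and the relation $\equiv$.

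Let $\psi$ be either $\phi$ or the constant function $1$. We regard it as a locally constant function on $X^+$ and on $X^-$, through $\pr^\pm$. Let $X^S$ be a two-dimensional stratum and $j\notin S$. The curve $X^{S\cup\{j\}}$ lies in exactly one of $X^\pm$, so $\psi$ has a value on each of its components $C$. Put
\[d_j(\psi)=\sum_C\psi(C)[C]\in\rH^2(X^S,\Z_p(1)),\qquad d_{j+3}(\psi)=-d_j(\psi).\]
Whenever it is defined, $d_j(\phi)$ is an eigenclass and $d_j(1)=c_{j+3}-c_j$. Now define
\[t_i(\psi)=\frac{(\ell^3+\ell)\,d_{i-2}(\psi)+(\ell^3+\ell^2)\,d_{i-1}(\psi)}{1-\ell^3}\in\rH^2(\Sigma_i,\Z_p(1)),\]
and put $u_i(\psi)=r_i^*t_i(\psi)\in\rH^2(D_i,\Z_p(1))$.

\begin{lem}\label{le:harmonic}
On $D_i\cap X^\pm$ we have $u_i(\phi)\equiv\phi\cdot(c_{i-2}+c_{i-1})$.
\end{lem}

\begin{proof}
On $\Sigma_i$, formula \eqref{eq:PQ} gives $L_{i+1}=\tau L_{i-1}$ and $L_{i+2}=\tau^2L_{i-2}$. So
\[d_{i-2}(1)=\ell^{-1}c_{i-1}-c_{i-2},\qquad d_{i-1}(1)=\ell^{-2}c_{i-2}-c_{i-1}.\]
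Substituting gives $t_i(1)=c_{i-2}+c_{i-1}$. By Lemma \ref{le:retraction} (1), $u_i(1)=c_{i-2}+c_{i-1}$ on $D_i$.

By Lemma \ref{le:retraction} (2), it remains to show that $d_j(\phi)\equiv\phi\cdot d_j(1)$ on the curve $\Sigma_i\cap X^\pm$, for $j=i-2,i-1$. For one of these $j$, the curve is the smooth divisor $x_j=0$ itself, and the two sides are equal. For the other, the divisor $x_j=0$ is $\Sigma_i\cap X^\mp$, which meets the curve transversally. By Lemma \ref{le:sparse} (2), the two sides have degrees $a_\fl\phi(g)$ and $(\ell^3+1)\phi(g)$ on the component indexed by $g\in\cS$. Their difference is therefore $a_\fl-\ell^3-1$ times an eigenclass.
\end{proof}

\begin{lem}\label{le:difference}
On every two-dimensional stratum contained in $D_i\cap D_{i+3}$, we have
\[u_{i+3}(\phi)-u_i(\phi)\equiv d_{i-2}(\phi)+d_{i-1}(\phi).\]
\end{lem}

\begin{proof}
If the stratum lies in $X^\pm$, this follows from Lemma \ref{le:harmonic}, because there $d_j(\phi)=\phi\cdot(c_{j+3}-c_j)$. Otherwise it is $\Sigma_i$ or $\Sigma_{i+3}$. Both sides change sign when $i$ is replaced by $i+3$, so we may assume that it is $\Sigma_i$.

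On $\Sigma_i$, the sections $x_{i-2}$ and $x_{i-1}$ are the maps
\[P/\sfV Q\to\tau Q/\sfV\tau^2P,\qquad Q/\sfV\tau P\to\tau^2P/\sfV\tau^2Q\]
induced by $\varpi$. The substitution $(P,Q)\mapsto(Q,\tau P)$ turns the first into the second, and the second into $\tau$ applied to the first. It also preserves the weights $\phi$, by Lemma \ref{le:retraction} (2). Dropping $\phi$ from the notation, we get $\bff^*d_{i-1}=d_{i-1}$ and $\bff^*d_i=\ell^{-1}d_{i-2}$ for $\bff\colon\Sigma_i\to\Sigma_{i+1}$. Hence $r_{i+3}=\bff^3$ satisfies
\[r_{i+3}^*d_{i+1}=\ell^{-1}d_{i-1},\qquad r_{i+3}^*d_{i+2}=\ell^{-2}d_{i-2}\]
on $\Sigma_i$. Therefore
\[u_{i+3}=\frac{(\ell+1)\,d_{i-2}+(\ell^2+1)\,d_{i-1}}{1-\ell^3}=u_i+d_{i-2}+d_{i-1}.\qedhere\]
\end{proof}

A Cartier divisor $D$ on a scheme has a class $[D]$ in $\rH^2$ with support in $D$, and classes on $D$ can be multiplied with it \cite[Cycle, \S\S1--2]{SGA45}. These operations commute with pullback and need no regularity. So we can define the eigenclass
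\[\omega=\sum_{i\in\Z/6}u_i(\phi)\cup[D_i]\in\rH^4_{\cX_k}(\cX_{O_K},\Z_p(2)).\]

\begin{proposition}\label{pr:vertical}
The image of $\omega$ in $\rH^4(\cX_{O_K},\Z_p(2))$ is $p^\nu\zeta$ for an eigenclass $\zeta$.
\end{proposition}

\begin{proof}
By proper base change we may restrict to $\cX_k$. First we restrict further to $X^S$ with $|S|=3$. For $i\in S$, let $\iota_i\colon X^{S\cup\{i+3\}}\to X^S$ be the inclusion of the divisor $x_{i+3}=0$. The term $u_{i+3}\cup[D_{i+3}]$ restricts to $\iota_{i*}u_{i+3}$. The term $u_i\cup[D_i]$ restricts to $u_i\cup(c_{i+3}-c_i)=-\iota_{i*}u_i$. By Lemma \ref{le:difference},
\[\omega|_{X^S}\equiv\sum_{i\in S}\iota_{i*}\bigl(d_{i-2}(\phi)+d_{i-1}(\phi)\bigr).\]
For distinct $i,j\in S$, let $C_{ij}=C_{ji}$ be the class of the curve $X^{S\cup\{i+3,j+3\}}$, with its components weighted by $\phi$. The $i$-th summand is $\sum_{j\in S\setminus\{i\}}\epsilon_{ij}C_{ij}$, where $\epsilon_{ij}=-1$ if $j\in\{i-1,i-2\}$ and $\epsilon_{ij}=1$ if $j\in\{i+1,i+2\}$. Since $\epsilon_{ji}=-\epsilon_{ij}$, the total is zero.

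Thus $\omega|_{X^S}=p^\nu\zeta_S$ with eigenclasses $\zeta_S$. The top cohomology of a smooth proper surface is torsion-free, so the $\zeta_S$ agree on the two-dimensional strata. All eigenclasses lie in the summands localized at $\fn$. By Lemma \ref{le:special}, the $\zeta_S$ come from a unique class $\zeta$ in that summand. By uniqueness, $\zeta$ is an eigenclass and $p^\nu\zeta$ is the image of $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reciprocity}}

\begin{proof}
\emph{Step 1.} We construct $\xi$. Consider the boundary and Bockstein maps
\[\partial\colon\rH^3(\cX_K,\Lambda(2))\to\rH^4_{\cX_k}(\cX_{O_K},\Lambda(2)),\qquad
\beta\colon\rH^3(\cX_K,\Lambda(2))\to\rH^4(\cX_K,\Z_p(2)).\]
Represent the localization triangle of $\cX_K\subset\cX_{O_K}$, with coefficients $\Z_p(2)$, by a short exact sequence of complexes of torsion-free $\Z_p$-modules. By Proposition \ref{pr:vertical}, cocycles representing $\omega$ and $\zeta$ satisfy $\omega-p^\nu\zeta=db$ in the middle complex, for some cochain $b$. The restriction of $b$ to $\cX_K$ is a cocycle modulo $p^\nu$. Its class $\xi$ satisfies
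\[\partial\xi=\omega\bmod p^\nu,\qquad\beta\xi=-\zeta|_{\cX_K}.\]
Both right-hand sides lie in the summands localized at $\fn$, so we may project $\xi$ to that summand. There $\beta$ is injective, by Lemma \ref{le:generic}. Since $\zeta$ is an eigenclass, $\fa\xi=0$.

\emph{Step 2.} We compute $\langle\xi,\Theta\rangle$. Let $h\colon\cZ_{O_K}\to\Spec O_K$ be the structure morphism, which is a proper flat curve, and let $o$ be the closed point of the base. By the projection formula, $\langle\xi,\Theta\rangle$ is the valuation of $\Tr_h(\theta^*\xi)\in\rH^1(K,\Lambda(1))$. The trace is induced by a morphism $\mathrm Rh_*\Lambda(2)\to\Lambda(1)[-2]$ of complexes on $\Spec O_K$ \cite[XVIII]{SGA4}, so it commutes with boundary maps. Up to sign, the valuation is the boundary map to $\rH^2_o(\Spec O_K,\Lambda(1))=\Lambda\cdot[o]$. Hence
\[\langle\xi,\Theta\rangle\,[o]=\pm\Tr_h(\theta^*\omega).\]

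Let $C$ be a component of $\cZ_k$ and $u\in\rH^2(C,\Lambda(1))$. Then $\Tr_h(u\cup[C])=\deg(u)[o]$. Indeed, we may take for $u$ the class of a point of $C$ that is not a node. This point lifts to a section $\sigma$ of $h$, and $u\cup[C]=[\sigma]\cup h^*[o]$.

The divisor $\theta^*D_i$ is $Z^+$ for even $i$ and $Z^-$ for odd $i$. By Lemmas \ref{le:harmonic} and \ref{le:sparse} (3), the degree of $\theta^*u_i(\phi)$ on its component indexed by $g\in\cS^\flat$ is $(1-\ell)\phi(\vartheta(g))$ modulo $p^\nu$. Summing over $g$ and over the six values of $i$ gives the formula.
\end{proof}

\section{Bounding Selmer groups}\label{ss:4}

From now on, $E$ satisfies the hypotheses of Theorem \ref{th:main}.

\subsection{Periods}

\begin{proposition}\label{pr:period}
The data $B$, $U$ and $\phi$ can be chosen so that $\cJ(\phi)\neq0$.
\end{proposition}

\begin{proof}
We use \cite[Theorem 1.1]{PSP08}. It says that the central value is nonzero if and only if, for some quaternion algebra $B$ over $\Q$, the representation $\Pi_E$ transfers to $B_F^\times$ and some vector $f$ in the transfer has nonzero integral over $\mathbb A^\times B^\times\backslash B^\times(\mathbb A)$.

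The algebra $B$ is definite. Otherwise there would be a nonzero $\mathfrak{sl}_2$-invariant form on a tensor product of three holomorphic or antiholomorphic discrete series of weight $2$. Two of the three have the same type, and all weights in their product have absolute value at least $4$. So their product has no nonzero map to the contragredient of the third, which is irreducible and contains a weight $\pm2$.

Choose a small $U$ fixing $f$. Then $f$ is a function on $\cS$, and its integral is a positive multiple of $\cJ(f)$. By strong multiplicity one, the $U$-invariants of the transfer form the common eigenspace of the $\rT_\fq$ and $\rS_\fq$ with eigenvalues $a_\fq$ and $1$. So they are spanned by $\Z$-valued functions, and one of these is the required $\phi$.
\end{proof}

We fix such $B$, $U$, $\phi$, and a set $\Box$ as in \S\ref{ss:models}. By Assumption \ref{as:main}, the curves $E_j$ have no complex multiplication and are pairwise non-isogenous over $\overline\Q$: a geometric isogeny would become rational after a quadratic twist. For such curves, the adelic image of $\rG_{\TF}$ is open in the group of triples with equal determinants; see \cite{Ser72} and \cite[Theorem 1.1]{Lom16}. Hence (P1) and (P2) hold for all but finitely many $p$.

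We fix such a $p$, and let $m$ be the $p$-adic valuation of $\cJ(\phi)$.

\subsection{Ramified classes}

\begin{proposition}\label{pr:class}
Let $\nu>m$, and let $\ell$ be a level raising prime modulo $p^\nu$. There is a class $\kappa\in\rH^1(\Q,T/p^\nu)$ with the following properties.
\begin{enumerate}
\item It is unramified outside $\Box\cup\{p,\ell\}$.
\item The extension of $\Lambda$ by $T/p^\nu$ defined by $\loc_p\kappa$ is a quotient of a lattice in a crystalline representation with Hodge--Tate weights in $[-1,2]$.
\item The restriction of $p^{\nu-m-1}\kappa$ to $\rI_\ell$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $e\in\T\setminus\fm$ that annihilates $\rH^4(\cX_{\overline\Q},\Z_p(2))$. The cycle $e\Theta$ is homologically trivial. Project its Abel--Jacobi class to $H$ and multiply by $e^{-1}$. This gives $\tilde\kappa\in\rH^1(\Q,H)$, whose restriction to $\rI_\ell$ is, up to sign, the class of $\Theta$ under \eqref{eq:HS}.

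The adjoints of $\rT_\fq$ and $\rS_\fq$ under $\langle\ ,\ \rangle$ are $\rS_\fq^{-1}\rT_\fq$ and $\rS_\fq^{-1}$, so $\fa$ is stable under adjunction. Hence the functional $\langle\xi,\cdot\rangle$ of Theorem \ref{th:reciprocity} factors through
\[\rH^4(\cX_K,\Z_p(2))/\fa=\rH^1(\rI_\ell,H)/\fa=\rH^1(\rI_\ell,H/\fa H).\]
The last equality holds because $\rH^1(\rI_\ell,-)$ is right exact. As $p\nmid6(\ell-1)$, the image of $p^{\nu-m-1}\tilde\kappa$ in this group is nonzero.

By Lemma \ref{le:typic}, $H/\fa H$ embeds in a direct sum of copies of $T/p^\nu$. Inertia at $\ell$ acts trivially on these modules, so the embedding stays injective on $\rH^1(\rI_\ell,-)$. Thus one coordinate $\alpha\colon H\to T/p^\nu$ gives a class $\kappa=\alpha_*\tilde\kappa$ satisfying (3).

At a prime $v\notin\Box\cup\{p,\ell\}$, the cycle $e\Theta$ extends to the smooth projective model. By smooth and proper base change, its class on that model over $\Z_v^{\mathrm{ur}}$ is zero. This gives (1).

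The threefold also has good reduction at $p$. In that case Abel--Jacobi classes are crystalline \cite[Theorem 3.1]{Nek00}. So the extension $\mathcal E$ of $\Z_p$ by $H$ defined by $\loc_p\tilde\kappa$ is a lattice in a crystalline representation with weights in $[-1,2]$, and so is $T$. The extension in (2) is a quotient of $\mathcal E\oplus T$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
Suppose that $s\in\rH^1(\Q,T)$ has nonzero image in $\rH^1_f(\Q,\sfM(E)_p)$. We also write $s$ for a cocycle representing it.

\emph{Step 1.} We normalize $s$ at the primes $v\neq p$. The Tate module of an elliptic curve has pure monodromy filtration, and this property passes to tensor products \cite[(1.6.9)]{Del80}. So the inertia invariants of $\sfM(E)_p$ at $v$ have weights at most $-1$, and $\rH^0(\Q_v,\sfM(E)_p)=0$. By local duality and the Euler characteristic formula, $\rH^1(\Q_v,T)$ is finite. After multiplying $s$ by a power of $p$, we may assume that $\loc_vs=0$ for $v\in\Box$. For $v\notin\Box\cup\{p\}$ the class $s$ is unramified, because $\Hom(\rI_v,T)$ is torsion-free.

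\emph{Step 2.} We choose the auxiliary primes. As $p>13$, there is $u\in\Z_p^\times$ with $u^{12}\not\equiv1\pmod p$. Choose bases of the $T_pE_j$ with the same Weil pairing. By (P2), some $\gamma\in\rG_\Q$ permutes the $E_j$ cyclically and acts by $\operatorname{diag}(1,u)$ from each $T_pE_j$ to the next. On the span of those basic tensors that involve the second basis vector exactly $n$ times, $\gamma$ acts as $u^{n-1}$ times the cyclic shift. Only $n=1$ contributes to the coinvariants, and $T/(\gamma-1)T\simeq\Z_p$.

Let $L$ be the extension of $\TF$ cut out by the three Tate modules. The triple $(-1,-1,-1)$ is central in $\Gal(L/\Q)$ and acts on $T$ as $-1$. Hence $\rH^1(\Gal(L/\Q),\sfM(E)_p)=0$, and $s$ restricts to a nonzero homomorphism $\rG_L\to T$. Its image is Galois stable, so it spans $\sfM(E)_p$ by irreducibility. After multiplying $\gamma$ by an element of $\rG_L$, we may therefore assume that $s(\gamma)$ is nonzero in $T/(\gamma-1)T\simeq\Z_p$. Let $m'$ be its valuation.

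For each $\nu>m+m'$, Chebotarev's theorem gives a prime $\ell_\nu\notin\Box\cup\{p\}$ with a Frobenius element that agrees with $\gamma$ on $\TF$, on the $E_j[p^\nu]$, and under $s\bmod p^\nu$. It is inert in $F$, and modulo $p^\nu$ we have $\ell_\nu\equiv u$ and $a_{\fl_\nu}\equiv1+u^3$. So it is a level raising prime modulo $p^\nu$. Let $\kappa_\nu$ be the class given by Proposition \ref{pr:class}.

\emph{Step 3.} Let $(\ ,\ )_v$ be the local Tate pairing. The unramified subgroup of $\rH^1(\Q_{\ell_\nu},T/p^\nu)$ is $T/(\gamma-1,p^\nu)T\simeq\Z/p^\nu$, and in it $s$ is $p^{m'}$ times a generator. It pairs perfectly with the quotient by the unramified subgroup. In that quotient $\kappa_\nu$ has order at least $p^{\nu-m}$. Hence $(s,\kappa_\nu)_{\ell_\nu}$ is nonzero modulo $p^{m+m'+1}$.

The pairing vanishes at $\infty$ because $p$ is odd, and on $\Box$ by Step 1. At the other primes $v\neq p,\ell_\nu$ it vanishes because both classes are unramified. The sum of all local pairings is zero, so
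\begin{equation}\label{eq:atp}
(s,\kappa_\nu)_p\not\equiv0\pmod{p^{m+m'+1}}\qquad\text{for all }\nu>m+m'.
\end{equation}

\emph{Step 4.} The groups $\rH^1(\Q_p,T/p^n)$ are finite, with inverse limit $\rH^1(\Q_p,T)$. So there is $\kappa_\infty\in\rH^1(\Q_p,T)$ such that, for each $n$, we have $\kappa_\infty\equiv\loc_p\kappa_\nu\pmod{p^n}$ for infinitely many $\nu$.

Now use the main theorem of \cite{TL07} (see also \cite{Ber04}): a $\Z_p$-representation is crystalline if each of its reductions modulo $p^n$ is a subquotient of a lattice in a crystalline representation with Hodge--Tate weights in a fixed interval. By Proposition \ref{pr:class} (2), it applies to the extension defined by $\kappa_\infty$. Thus $\kappa_\infty$ and $\loc_ps$ both have image in $\rH^1_f(\Q_p,\sfM(E)_p)$. This subspace is its own annihilator \cite[Proposition 3.8]{BK90}, so $(s,\kappa_\infty)_p=0$ in $\Z_p$. Taking $n=m+m'+1$, we contradict \eqref{eq:atp}.
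\end{proof}

\end{document}
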